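# A short proof of a Bang-Jensen–Gutin–Li type theorem on pancyclic digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a strong digraph of order $n\ge 3$ in which any two nonadjacent vertices with a common in-neighbour or a common out-neighbour both have degree at least $n$. Li and Zhang recently proved that $D$ is pancyclic unless it is a non-pancyclic locally semicomplete digraph or a balanced complete bipartite digraph. We give a short proof from first principles, by considering a longest cycle that misses a vertex of degree at least $n$.

## 1. Introduction

Digraphs are finite, without loops or parallel arcs; opposite arcs are allowed. Paths and cycles are directed. The degree of a vertex is $d(v)=d^+(v)+d^-(v)$. A digraph of order $n$ is *pancyclic* if it has cycles of all lengths $3,\dots,n$. A vertex $v$ is *heavy* if $d(v)\ge n$, and *light* otherwise.

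A *bad pair* is a pair of nonadjacent vertices with a common in-neighbour or a common out-neighbour. A digraph without bad pairs is *locally semicomplete*. Let $\mathcal D_L$ be the class of strong locally semicomplete digraphs that are not pancyclic. These are described explicitly in [6, 1], but we do not need the description. Let $\mathcal D_B$ be the class of complete bipartite digraphs with two parts of equal size at least $2$.

We prove the following theorem, which was conjectured in [10].

**Theorem 1 (Li and Zhang [8]).** *Let $D$ be a strong digraph of order $n\ge3$ in which both vertices of every bad pair are heavy. Then $D$ is pancyclic or $D\in\mathcal D_L\cup\mathcal D_B$.*

Strong connectivity is assumed in the abstract and the proof of [8], although the displayed statement there omits it. It is necessary: consider a member of $\mathcal D_B$ with an added source that dominates every other vertex.

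### Previous work

Ghouila-Houri [5] proved that a strong digraph in which every vertex is heavy is Hamiltonian. Häggkvist and Thomassen [7] showed that it is pancyclic or lies in $\mathcal D_B$. Bang-Jensen, Gutin and Li [2] proved Hamiltonicity under a hypothesis weaker than that of Theorem 1. Under that hypothesis and minimum semi-degree at least two, Darbinyan and Karapetyan [4] found an $(n-1)$-cycle, with bipartite exceptions. Zhang, Wu, He and Li [10] settled the lengths $3$ and $n-1$ in Theorem 1.

To our knowledge, the only previous proof of Theorem 1 is the one in [8]. It has four main components:

1. the Hamiltonicity theorem of [2];
2. the existence of an $(n-1)$-cycle, which rests on the long case analysis of [4] or of [10];
3. two propositions, proved by repeated insertion of paths, that exchange the vertex outside an $(n-1)$-cycle for a heavy one;
4. a recursion that deletes vertices, followed by an analysis of how they attach to an exceptional digraph.

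### What is new

Our proof needs none of these four components and invokes no outside result. It establishes the following form of the theorem.

**Theorem 2.** *Let $D$ be a strong digraph of order $n\ge3$ in which both vertices of every bad pair are heavy. If $D$ has a heavy vertex, then $D$ is pancyclic or $D\in\mathcal D_B$.*

Theorem 1 follows at once. Indeed, if $D$ has no heavy vertex, then it has no bad pair, so it is pancyclic or lies in $\mathcal D_L$. Theorem 2 also contains the theorems of Ghouila-Houri and of Häggkvist and Thomassen, so these are reproved along the way.

The new idea is the choice of extremal object. The proofs in [4, 10] study a longest non-Hamiltonian cycle. We study *a longest cycle that misses a heavy vertex*. A cycle containing all heavy vertices easily yields a cycle one longer (Lemma 4). So if some cycle length is absent, the least such length exceeds the length of our extremal cycle by at most one. This lets us treat all lengths at once.

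The other techniques are known, and we prove them where they are needed. Lemma 3(a) and the use of an ear with smallest gap come from Bondy and Thomassen [3]. The propagation in Lemma 3(b),(c) is used in [2, 10]. Lemma 4 adapts Moon's argument for tournaments [9]. Inequality (2) is from [7], and Step 3 is a variant of the analysis of $(n-2)$-cycles in [7, 4].

## 2. Two lemmas

From now on $D$ satisfies the hypotheses of Theorem 2. Thus $D$ has a heavy vertex, and *a light vertex lies in no bad pair*. These hypotheses are preserved when all arcs are reversed.

We identify paths and cycles with their vertex sets, so $|P|$ is the number of vertices of $P$. We write $u\to v$, and say that $u$ *dominates* $v$, if $uv$ is an arc. For a set $S$, the notation $S\to v$ means that $u\to v$ for all $u\in S$, and $v\to S$ is analogous. The number of arcs between $v$ and $S$, in either direction, is $d(v,S)$. Two vertices $u,v$ are *mates* if $u\to v\to u$.

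A vertex $v$ outside a path or cycle $P$ is *insertable* into $P$ if $p\to v\to p'$ for some arc $pp'$ of $P$.

**Lemma 3.** *Let $P$ be a path or cycle, and let $v\notin P$ be a vertex that is not insertable into $P$.*

*(a) If $P$ is a path, then $d(v,P)\le |P|+1$.*

*(b) If $P=p_1\dots p_s$ is a path, $v$ is light and $p_i\to v$, then $p_j\to v$ for all $j\ge i$.*

*(c) If $P$ is a cycle and $v$ is light and has a neighbour on $P$, then $P\to v$ or $v\to P$, and there are no arcs in the opposite direction.*

*Proof.* (a) Let $P=p_1\dots p_s$. For each $i<s$, at most one of $p_iv$ and $vp_{i+1}$ is an arc. The only other possible arcs are $vp_1$ and $p_sv$.

(b) If $i<s$, then $v$ and $p_{i+1}$ have the common in-neighbour $p_i$, so they are adjacent. As $v$ is not insertable, $p_{i+1}\to v$. Repeat.

(c) If $v$ has an in-neighbour on $P$, then (b) gives $P\to v$, and an out-neighbour on $P$ would make $v$ insertable. The other case follows by reversing all arcs. ∎

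An *ear* of a cycle $C$ is a path $y_1\dots y_t$ in $D-C$, with $t\ge1$, together with arcs $a\to y_1$ and $y_t\to b$, where $a,b\in C$. We allow $a=b$. As $D$ is strong, every non-Hamiltonian cycle has an ear. A *shortest* ear, that is, one with $t$ minimum, has the following property.

**(E)** Among $y_1,\dots,y_t$, only $y_1$ has an in-neighbour on $C$, and only $y_t$ has an out-neighbour on $C$. There is no arc $y_iy_j$ with $j>i+1$.

**Lemma 4.** *If a cycle $C$ of length $m<n$ contains all heavy vertices, then $D$ has a cycle of length $m+1$.*

*Proof.* We may assume that no vertex is insertable into $C$. Take a shortest ear $y_1\dots y_t$. All vertices outside $C$ are light, so Lemma 3(c) gives $C\to y_1$, $y_t\to C$ and $t\ge2$.

Let $h\in C$ be heavy. By Lemma 3(c), $h$ has no mate outside $C$. By (E), it is adjacent to none of $y_2,\dots,y_{t-1}$. Hence
$$n\le d(h)\le 2(m-1)+(n-m)-(t-2)=n+m-t,$$
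so $t\le m$. The path $y_1\dots y_t$ and any $m+1-t$ consecutive vertices of $C$ form a cycle of length $m+1$. ∎

## 3. Proof of Theorem 2

Suppose that $D$ is not pancyclic, and let $\ell\in\{3,\dots,n\}$ be least such that $D$ has no $\ell$-cycle. Then $D$ has an $(\ell-1)$-cycle; for $\ell=3$ this holds because a heavy vertex has a mate. By Lemma 4, this cycle misses a heavy vertex.

Let $C=x_0x_1\dots x_{c-1}x_0$, with indices in $\mathbb Z_c$, be a longest cycle that misses at least one heavy vertex. Then $\ell\le c+1$, and:

**(M)** Every cycle longer than $C$ contains all heavy vertices.

Let $R=V(D)\setminus C$, and let $H\neq\emptyset$ be the set of heavy vertices in $R$. For $v\in R$ put
$$O(v)=\{i\in\mathbb Z_c: v\to x_i\},\qquad I(v)=\{i\in\mathbb Z_c: x_i\to v\}.$$
Since there is no $\ell$-cycle $vx_i\dots x_{i+\ell-2}v$,
$$i\in O(v)\ \Longrightarrow\ i+\ell-2\notin I(v). \tag{1}$$
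Consequently
$$d(v,C)=|O(v)|+|I(v)|\le c\qquad\text{for all } v\in R. \tag{2}$$
In particular, every $h\in H$ has $d(h,R)\ge n-c=|R|$, and so *has a mate in $R$*. All ears below are ears of $C$.

### Step 1. Some ear misses a vertex of $H$.

Suppose that every ear contains $H$. It suffices to find a path with at least $c+1$ vertices whose first vertex is dominated by all the others, since its first $\ell$ vertices then form an $\ell$-cycle.

Take a shortest ear $y_1\dots y_t$, and let $h=y_i$ be the first heavy vertex among $y_1,\dots,y_t$.

*Suppose that all mates of $h$ in $R$ are heavy.* Then they lie on the ear after $h$. So $i<t$, and by (E) the only such mate is $y_{i+1}$. Thus $d(h,R)\le|R|$. Now $d(h)\ge n$ and (2) force $d(h,C)=c$ and $d(h,R)=|R|$, so $h$ is adjacent to every other vertex of $R$. By (E), it follows that $C\to h$ and that $y_j\to h$ for all $j>i$. Following the ear from $h$ to $C$, and then passing through all of $C$, gives the required path.

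*Suppose that $h$ has a light mate $u\in R$.* In $D-h$ there cannot be both a path from $C$ to $u$ and a path from $u$ to $C$, since their union would contain an ear missing $h$. Reversing all arcs if necessary, assume that $D-h$ has no path from $u$ to $C$.

Let $P$ be a shortest path from $h$ to $C$, continued through all of $C$. Every vertex of $P-h$ can reach $C$ in $D-h$, so $P-h$ contains neither $u$ nor an out-neighbour of $u$. Thus $u$ is not insertable into $P$. Since $h\to u$, Lemma 3(b) gives $P\to u$. So $uP$ is the required path.

### Step 2. $R$ consists of two heavy vertices, which are mates, and each has a mate on $C$.

The *gap* of an ear from $a$ to $b$ is the set of vertices met strictly between $a$ and $b$ when we follow $C$ from $a$. If $a=b$, the gap is $C-a$.

Among all ears that miss at least one vertex of $H$, choose one with the smallest gap. Let $Y=y_1\dots y_t$ be its path, put $y=y_1$, and fix $h\in H\setminus Y$. Label $C$ so that the ear goes from $x_0$ to $x_{k+1}$ and has gap $X=\{x_1,\dots,x_k\}$. By (M), $k\ge1$.

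There is no arc between $X$ and $Y$, as it would give an ear that misses $h$ and has a smaller gap. In particular $\{x_1,y\}$ is a bad pair, so $y$ is heavy. Moreover,
$$d(z,\{x,y\})\le2\qquad\text{for all } x\in X \text{ and } z\in R\setminus\{y,h\}. \tag{3}$$
For $z\in Y$ this holds because $z$ is not adjacent to $x$. For $z\notin Y$, three arcs would give $y\to z\to x$ or $x\to z\to y$. Then $x_0yzx$ or $xzYx_{k+1}$ would be an ear that misses $h$ and has a smaller gap.

Let $Q$ be the path $C-X$ from $x_{k+1}$ to $x_0$, possibly a single vertex. Starting from $Q$, insert vertices of $X$ one at a time for as long as possible, and call the resulting path $P$. The paths $P$ and $Y$ form a cycle missing $h$. So by (M), some vertex of $X$ is not on $P$. Let $x=x_i$ be the first such vertex; then $x_{i-1}\in P$.

The vertex $x$ is heavy. Otherwise Lemma 3(b), applied to $x_{i-1}\to x$, would give $x_0\to x$, and $\{x,y\}$ would be a bad pair containing a light vertex.

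By (M), $y$ is not insertable into $C$, and hence not into $Q$. So Lemma 3(a) gives
$$
\begin{aligned}
d(y,C)&=d(y,Q)\le|Q|+1,\\
d(x,C)&\le(|P|+1)+2(c-|P|-1)\le 2c-|Q|-1 .
\end{aligned}
$$
The vertices $x$ and $y$ are nonadjacent, so adding these bounds and (3) yields
$$2n\le d(x)+d(y)\le 2c+2(|R|-2)+d(h,\{x,y\})\le 2c+2|R|=2n.$$
Equality therefore holds throughout. Thus $h$ is a mate of both $x$ and $y$. Also $d(y,Q)=|Q|+1$, so $y$ too has a mate on $C$. The ear $x_0yhx$ has a smaller gap than the chosen ear, so it contains $H$. That is, $H=\{y,h\}$.

It remains to show that $R=H$. If not, then by connectivity some light vertex $z\in R$ has a neighbour in $C\cup H$. A light vertex adjacent to one of two mates is adjacent to the other, as otherwise it would lie in a bad pair. So $z$ has a neighbour on $C$. By (M), $z$ is not insertable into $C$. By Lemma 3(c), reversing all arcs if necessary, we may assume that $C\to z$.

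Take a shortest path from $z$ to $C$, ending at $x_j$, say. It misses $y$ or $h$, because both have out-neighbours on $C$. Replacing the arc $x_{j-1}x_j$ of $C$ by the arc $x_{j-1}z$ followed by this path contradicts (M).

### Step 3. $D\in\mathcal D_B$.

Now $R=\{y,h\}$ and $n=c+2$, and the statement of Step 2 is symmetric in $y$ and $h$. Both vertices are heavy, so both attain equality in (2). Hence (1) is an equivalence for $v\in\{y,h\}$.

If $i\in O(h)$, then $i+\ell-3\notin I(y)$, since otherwise $yhx_i\dots x_{i+\ell-3}y$ is an $\ell$-cycle. By the equivalence, $i-1\in O(y)$. Symmetrically, $i\in O(y)$ implies $i-1\in O(h)$.

So $O(y)$ and $O(h)$ are closed under $i\mapsto i-2$. As $y$ and $h$ have mates on $C$, neither set is empty, and by (2) neither is all of $\mathbb Z_c$. It follows that $c$ is even and that $O(y)$ and $O(h)$ are the two parity classes.

By (M), no $v\in\{y,h\}$ is insertable into $C$. So $i\in I(v)$ implies $i+1\notin O(v)$, that is, $i\in O(v)$. Since $|I(v)|=|O(v)|=c/2$, we get $I(v)=O(v)$.

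Thus each $x_i$ is a mate of one of $y,h$, according to the parity of $i$, and forms a bad pair with the other. So every vertex of $D$ is heavy, and by (M) there is no cycle of length $c+1$.

Suppose that an arc joins two vertices of $C$ whose indices have the same parity. After shifting the indices, and exchanging $y$ and $h$ if necessary, it is $x_0x_j$ with $j$ even and $2\le j\le c-2$, and $O(y)$ is the even class. Then
$$x_0\,x_j\,y\,(x_2\dots x_{j-1})\,h\,x_{j+1}\dots x_{c-1}\,x_0$$
is a cycle, where the part in parentheses is empty if $j=2$. It misses only $x_1$, so it has length $c+1$, a contradiction.

Hence $D$ is bipartite, with parts $\{h\}\cup\{x_i:i\in O(y)\}$ and $\{y\}\cup\{x_i:i\in O(h)\}$, each of size $n/2\ge2$. Every vertex has degree at least $n$, so all arcs between the parts are present. Thus $D\in\mathcal D_B$. This proves Theorem 2, and with it Theorem 1. ∎
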